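\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tr}{^{\top}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Periodicities of T-systems by deformation]
{Periodicities of T-systems\\ by a one-parameter deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the half-periodicity of the restricted
T-systems of all finite types and all levels $\ell\geq2$, and of the
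T-systems of pairs of simply laced Dynkin diagrams.
We insert powers of a parameter $q$ into the relations.
After half a period, each variable is a Laurent polynomial in $q$
which is bounded at $0$ and at $\infty$.
It is therefore constant, and can be computed at $q=0$.
The only result used from the theory of cluster algebras is the
Laurent phenomenon.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The periodicity problem for {\em Y-systems\/} goes back to
Zamolodchikov \cite{Z}. Its counterpart for the {\em restricted
T-systems\/} of \cite{KNS} was formulated for all finite types by
Inoue, Iyama, Kuniba, Nakanishi, and Suzuki \cite{IIKNS}.
Their main theorem settles it for the simply laced types, and more
generally for pairs of simply laced diagrams, by extending Keller's
argument with cluster categories \cite{K}.
They also settled type $C_r$, and type $B_r$ at level 2.
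The remaining cases were proved in \cite{IIKKN1,IIKKN2}.

The proofs known to us in this generality rest on categorification,
or on the sign-coherence of $c$-vectors.
In this paper we show that neither is needed.
The right hand side of each relation is a sum of two monomials,
and our proof comes from three observations about them.

\begin{itemize}
\item[(1)] If one monomial is dropped throughout, the system becomes
linear in $\log T$, and $\log T$ changes sign, up to a permutation,
after a Coxeter number of steps. Running the two linear systems
one after the other gives exactly the expected half-period.
\item[(2)] One can multiply the monomials by powers of $q$, without
destroying the Laurent property, so that $q=0$ runs these two systems
one after the other.
\item[(3)] At $q=\infty$ the same two systems run in the opposite
order, and the degree in $q$ returns to zero.
\end{itemize}

In Section \ref{sect:statement} we state the theorems and review
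earlier work. In Section \ref{sect:method} we turn (1)--(3) into a
periodicity criterion. The simply laced case follows at once
in Section \ref{sect:SL}, which completes the proof of the main theorem
of \cite{IIKNS}. In Section \ref{sect:NSL} we apply the same criterion
to the four nonsimply laced types together.
Two results are quoted without proof: the Laurent phenomenon
(Theorem \ref{thm:FZ}), and the classical reduced expression of the
longest element of a Weyl group by a Coxeter element
(Section \ref{subsect:cox}).

\section{Restricted T-systems and their periodicities}
\label{sect:statement}

\subsection{T-systems and T-algebras}

Let $X_r$ be a Dynkin diagram of finite type with vertex set $I$,
Coxeter number $h$, and dual Coxeter number $h^\vee$.
We write $a\sim b$ for adjacent vertices.
Define the involution $\omega$ of $I$ by
$w_0\alpha_a=-\alpha_{\omega(a)}$, where $\alpha_a$ are the simple
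roots and $w_0$ is the longest element of the Weyl group.
Put $t=1$ if $X_r$ is simply laced, $t=2$ for $B_r$, $C_r$, $F_4$,
and $t=3$ for $G_2$.
Put $t_a=1$ if $\alpha_a$ is long and $t_a=t$ if it is short.

\begin{defn}
Let $\ell\geq2$. The ring $\mathcal{T}_\ell(X_r)$ is the commutative
ring with generators $T^{(a)}_m(u)^{\pm1}$
($a\in I$, $0<m<t_a\ell$, $u\in\frac1t\Z$) and relations
\begin{align}
\label{eq:T}
T^{(a)}_m\bigl(u-\tfrac1{t_a}\bigr)T^{(a)}_m\bigl(u+\tfrac1{t_a}\bigr)
=\prod_{b\sim a}M^{(a,b)}_m(u)+T^{(a)}_{m-1}(u)T^{(a)}_{m+1}(u).
\end{align}
Here $T^{(a)}_0(u)=T^{(a)}_{t_a\ell}(u)=1$, and
\begin{align}
\label{eq:M}
M^{(a,b)}_m(u)=
\begin{cases}
T^{(b)}_{t_bm/t_a}(u)& t_a\leq t_b,\\
\prod_{k,v}T^{(b)}_k(u+\frac vt)& t_a>t_b,
\end{cases}
\end{align}
where the product is over the integers $k,v$ such that
$|m-tk|+|v|<t$ and $m-tk+v\equiv t-1 \pmod 2$.
\end{defn}

This is the level $\ell$ restricted T-system with the unit boundary
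condition, written out type by type in \cite{IIKNS}.
Allowing complex $u$ adds nothing, since the relations do not mix
different cosets of $\frac1t\Z$.

\begin{defn}
Let $X_r$ and $X'_{r'}$ be simply laced, and let $I'$, $h'$, $\omega'$
refer to $X'_{r'}$. The ring $\mathcal{T}(X_r,X'_{r'})$ is the
commutative ring with generators $T_{a,b}(u)^{\pm1}$
($a\in I$, $b\in I'$, $u\in\Z$) and relations
\begin{align}
\label{eq:TXX}
T_{a,b}(u-1)T_{a,b}(u+1)
=\prod_{a'\sim a}T_{a',b}(u)+\prod_{b'\sim b}T_{a,b'}(u).
\end{align}
\end{defn}

\subsection{Periodicity theorems}

\begin{thm}
\label{thm:pair}
For simply laced $X_r$ and $X'_{r'}$, we have in
$\mathcal{T}(X_r,X'_{r'})$:
\par
(1) Half-periodicity: $T_{a,b}(u+h+h')=T_{\omega(a),\omega'(b)}(u)$.
\par
(2) Periodicity: $T_{a,b}(u+2(h+h'))=T_{a,b}(u)$.
\end{thm}

\begin{thm}
\label{thm:level}
For any $X_r$ and any $\ell\geq2$, we have in $\mathcal{T}_\ell(X_r)$:
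\par
(1) Half-periodicity:
$T^{(a)}_m(u+h^\vee+\ell)=T^{(\omega(a))}_{t_a\ell-m}(u)$.
\par
(2) Periodicity: $T^{(a)}_m(u+2(h^\vee+\ell))=T^{(a)}_m(u)$.
\end{thm}

In both theorems (2) follows from (1).
For simply laced $X_r$, Theorem \ref{thm:level} is the case
$X'_{r'}=A_{\ell-1}$ of Theorem \ref{thm:pair}.

\subsection{Earlier results and methods}

The theorems have been proved, wholly or in part, as follows.

\begin{itemize}
\item[(a)] The simply laced case at level 2 is due to
Fomin and Zelevinsky \cite{FZ2}, and type $A_r$ to Volkov \cite{V} and
Henriques \cite{He}.
\item[(b)] Theorem \ref{thm:pair} was proved by cluster categories in
\cite{K,IIKNS}.
\item[(c)] Both theorems were proved in \cite{IIKKN1,IIKKN2} by solving
the tropical Y-system, type by type in the nonsimply laced case,
and then showing that tropical periodicity implies periodicity.
The latter step uses Plamondon's categorification \cite{P}.
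It can also be derived \cite{N2} from the sign-coherence and positivity
theorems of \cite{GHKK}. This is the simplest general route known to us.
It is the one taken in the recent work of Chin \cite{C}.
\item[(d)] For the level restricted Y-systems there are geometric proofs
through the cluster structures on double Bott--Samelson cells and braid
varieties, by Shen and Weng \cite{SW} and Mizuno \cite{M2}.
\end{itemize}

Our proof is closest to (c), and it borrows the following ideas.
The exponents of $q$ form a solution of the tropical Y-system, and their
splitting into two time intervals is the factorization property
found by Nakanishi \cite{N1}.
The degree in $q$ plays the role of the degree of an $F$-polynomial
\cite{FZ4}.
Galashin and Pylyavskyy \cite{GP} used the Laurent property to deduce
periodicity from that of the tropical T-system for all initial values,
but took the case of pairs from \cite{K}.
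Proposition \ref{prop:Laurent} is essentially a special case of
Mizuno's theorem on T-data \cite{M1}.
Lemmas \ref{lem:cox} and \ref{lem:qC} are known properties of the
inverse quantum Cartan matrix \cite{HL,FO}.
We include proofs of these three statements.
What we have not found in the literature is Proposition \ref{prop:main},
which replaces the deep step in (c) by a computation of one degree,
and its use in Section \ref{sect:NSL}, where no tropical system has to be
solved type by type.

\section{Deformation method}
\label{sect:method}

\subsection{T-systems in general form}

Let $S$ be a finite set with positive integers $d_i$ ($i\in S$), and put
$\Lambda=S\times\Z$. For $p=(i,u)\in\Lambda$, we call $u$ the {\em time\/}
of $p$, and put $p^\pm=(i,u\pm d_i)$.
We consider the relations
\begin{align}
\label{eq:gen}
T(e^-)T(e^+)=M_e+M'_e\quad(e\in\Lambda),
\end{align}
where $M_e=\prod_pT(p)^{P(e,p)}$ and $M'_e=\prod_pT(p)^{Q(e,p)}$ with
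$P(e,p),Q(e,p)\in\Z_{\geq0}$.
We say that $p=(i,u)$ is {\em born\/} at time $u-d_i$, {\em dies\/} at time
$u+d_i$, and is {\em alive\/} strictly in between.
Thus $e^-$ dies and $e^+$ is born at the time of $e$.
The letters $s,s'$ denote elements of $\Z+\frac12$, and
$\Lambda_s$ is the finite set of points alive at time $s$.
We write $\Lambda(s,s')$ for the set of points whose time lies between
$s$ and $s'$.

The two monomials define two operators on functions $f:\Lambda\to\Z$:
\begin{align*}
(\A f)(e)&=f(e^-)+f(e^+)-\textstyle\sum_pP(e,p)f(p),\\
(\B f)(e)&=f(e^-)+f(e^+)-\textstyle\sum_pQ(e,p)f(p).
\end{align*}
Throughout this section we assume:
\begin{itemize}
\item[(S1)] $P(e,p)Q(e,p)=0$, and both factors vanish unless $p$ is alive at
the time of $e$.
\item[(S2)] $\B\tr=\B$ and $\A\tr\B=\B\A$.
\end{itemize}

Let $\mathcal{T}$ be the commutative ring with generators $T(p)^{\pm1}$
and relations \eqref{eq:gen}.

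\begin{lem}
\label{lem:ring}
For any $s$, the elements $\bx=(T(p))_{p\in\Lambda_s}$ are algebraically
independent, and $\mathcal{T}\subset\mathbb{Q}(\bx)$.
In particular, an identity holds in $\mathcal{T}$ if it holds for all
positive real values of $\bx$.
\end{lem}

\begin{proof}
Start from $\Z[\bx^{\pm1}]$. Impose the relations after time $s$ in
increasing order of time, then the others in decreasing order.
By (S1), each relation contains exactly one new generator.
Adjoining it and its inverse amounts to inverting $M_e+M'_e$, which is
nonzero because it is positive for positive $\bx$.
\end{proof}

\begin{lem}
\label{lem:supp}
Let $\E$ be $\A$ or $\B$, let $f$ have finite support, and let $s<s'$.
\par
(1) If $\E\tr f$ is supported on $\Lambda_s\cup\Lambda_{s'}$, then $f$ is
supported on $\Lambda(s,s')$.
\par
(2) If $\E f$ is supported on $\Lambda(s,s')$, then $f$ vanishes on
$\Lambda_s\cup\Lambda_{s'}$. If $\E f=0$, then $f=0$.
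\end{lem}

\begin{proof}
(1) Let $e$ be an earliest point of the support of $f$.
By (S1), $(\E\tr f)(e^-)=f(e)\neq0$. Hence $e^-$ dies after $s$, that is,
$e$ is later than $s$. Argue in the same way with a latest point.

(2) The equation $(\E f)(e)=0$ expresses $f(e^+)$ linearly through points
born earlier. By induction from the distant past, $f$ vanishes on all
points born before $s$, and everywhere if $\E f=0$.
Reverse time to treat $\Lambda_{s'}$.
\end{proof}

\subsection{Laurent property}

A {\em seed\/} consists of algebraically independent variables $x_v$
indexed by a finite set, and a skew-symmetric integer matrix $\Omega$
on that set. Put $[n]_+=\max(n,0)$.
The {\em mutation at $k$\/} replaces $x_k$ by $x'_k$, where
\[
x_kx'_k=\prod_vx_v^{[\Omega(k,v)]_+}+\prod_vx_v^{[-\Omega(k,v)]_+}.
\]
It changes the sign of the $k$th row and column of $\Omega$, and adds
\[
[\Omega(v,k)]_+[\Omega(k,w)]_+-[-\Omega(v,k)]_+[-\Omega(k,w)]_+
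\]
to every other entry $\Omega(v,w)$. Mutations are involutions.

\begin{thm}[Laurent phenomenon {\cite[Theorem 3.1]{FZ1}}]
\label{thm:FZ}
Every variable obtained from a seed by a sequence of mutations is a
Laurent polynomial, with integer coefficients, in the variables of that seed.
\end{thm}

Given $\lambda,\mu:\Lambda\to\Z_{\geq0}$ with disjoint supports, let $T_q$ be
the solution of the {\em deformed system}
\begin{align}
\label{eq:def}
T_q(e^-)T_q(e^+)=q^{\lambda(e)}M_e+q^{\mu(e)}M'_e
\end{align}
with initial values $\bx$ on $\Lambda_s$. Here the monomials are formed
from $T_q$. Thus $T_1=T$.

\begin{prop}
\label{prop:Laurent}
Suppose that $(\A\tr\mu)(p)=(\B\lambda)(p)$ for every $p$ which is born
after $s$ and dies before $s'$.
Then the $T_q(p)$ with $p\in\Lambda_{s'}$ are obtained by mutations from a
seed with variables $\bx,q$. Hence they belong to $\Z[\bx^{\pm1},q^{\pm1}]$.
If $\lambda=\mu=0$, the variable $q$ can be omitted.
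\end{prop}

\begin{proof}
The condition at $p=e^-$ prescribes $\mu(e)-\lambda(e)$ in terms of values
at earlier times. So, after redefining $\lambda$ and $\mu$ successively at
the times after $s'$, we may assume that it holds for all $p$ born after $s$.

Add an index $*$ for the variable $q$, and put $P(e,*)=\lambda(e)$ and
$Q(e,*)=\mu(e)$. Consider the functions $P_e=P(e,\cdot)$, $Q_e=Q(e,\cdot)$,
\[
\A_e=\delta_{e^-}+\delta_{e^+}-P_e,\qquad
\B_e=\delta_{e^-}+\delta_{e^+}-Q_e
\]
on $\Lambda\cup\{*\}$.
List the points later than $s$ as $e_1,e_2,\dots$ in order of time.
Put $V_1=\Lambda_s\cup\{*\}$, and obtain $V_{k+1}$ from $V_k$ by replacing
$e_k^-$ with $e_k^+$. Define
\[
\Omega_k(v,w)=\sum_{j\geq k}
\bigl(\A_{e_j}(v)\B_{e_j}(w)-\B_{e_j}(v)\A_{e_j}(w)\bigr);
\]
each of these sums has finitely many nonzero terms. Let $e=e_k$.
Only the term $j=k$ involves $e^-$, so
\[
\Omega_k(e^-,\cdot)=P_e-Q_e.
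\]
Every relation involving $e^+$ has $j\geq k$. Hence the entries of
$\Omega_k(e^+,\cdot)$ are entries of $\A\tr\B-\B\tr\A$ or of
$\B\lambda-\A\tr\mu$, and they vanish. Removing the term $j=k$, we get
\begin{align*}
\Omega_{k+1}(e^+,\cdot)&=Q_e-P_e,\\
\Omega_{k+1}(v,w)&=\Omega_k(v,w)+Q_e(v)P_e(w)-P_e(v)Q_e(w)
\quad(v,w\neq e^\pm).
\end{align*}
The supports of $P_e$ and $Q_e$ are disjoint subsets of $V_k$.
So these three formulas say that $\Omega_{k+1}|_{V_{k+1}}$ is the mutation of
$\Omega_k|_{V_k}$ at $e^-$, with exchange relation \eqref{eq:def}.
\end{proof}

\subsection{Periodicity criterion}

\begin{defn}
Let $\E$ be $\A$ or $\B$. An {\em $\E$-link from $p$ to $p'$\/} is a finitely
supported function $f:\Lambda\to\Z_{\geq0}$ with
$\E\tr f=\delta_p+\delta_{p'}$.
A {\em shift by $H$\/} is a map $(i,u)\mapsto(\pi(i),u+H)$, where $\pi$ is a
permutation of $S$ with $d_{\pi(i)}=d_i$.
\end{defn}

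For an $\A$-link $f$ from $p$ to $p'$ and any positive function $T$, the
definition says that
\begin{align}
\label{eq:link}
T(p)T(p')=\prod_e\bigl(T(e^-)T(e^+)/M_e\bigr)^{f(e)}.
\end{align}
The same holds for a $\B$-link with $M'_e$ in place of $M_e$.
We now assume also:
\begin{itemize}
\item[(S3)] There is a shift $\theta$ by some $L>0$ which preserves $P$,
and for every $p\in\Lambda$ there is a $\B$-link $\psi_p$ from $p$ to
$\theta p$.
\end{itemize}

\begin{prop}
\label{prop:main}
Let $\rho$ be a shift by $H>0$, and put $N=H+L$. Let $Z\subset\Lambda_s$, and
suppose that every $p\in Z$ has an $\A$-link $\varphi_p$ from $p$ to $\rho p$.
Define $T_q$ by \eqref{eq:def} with
\begin{align}
\label{eq:lm}
\mu=\sum_{p\in Z}\varphi_p,\qquad \lambda=\sum_{p\in Z}\psi_{\rho p}.
\end{align}
Then:
\par
(1) For $p\in\Lambda_{s+N}$, the value $T_q(p)$ is independent of $q$.
\par
(2) For $p\in Z$, we have $T(\theta\rho p)=T(p)$.
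\end{prop}

\begin{proof}
Step 1. Besides \eqref{eq:lm}, consider the same links in the opposite order:
\[
\lambda'=\sum_{p\in Z}\psi_p,\qquad \mu'=\mu\circ\theta^{-1}.
\]
By Lemma \ref{lem:supp} (1), the supports of $\mu$, $\lambda$, $\lambda'$,
$\mu'$ lie respectively in
\[
\Lambda(s,s+H),\quad\Lambda(s+H,s+N),\quad
\Lambda(s,s+L),\quad\Lambda(s+L,s+N).
\]
In particular, $\min(\lambda,\mu)=\min(\lambda',\mu')=0$. Moreover,
\[
\A\tr\mu-\B\lambda=\sum_{p\in Z}(\delta_p-\delta_{\theta\rho p})
\]
is supported on $\Lambda_s\cup\Lambda_{s+N}$. By Proposition
\ref{prop:Laurent}, $T_q(p)$ is a Laurent polynomial in $q$ for
$p\in\Lambda_{s+N}$.

Step 2. Put $g=\sum_e\mu(e)\psi_e$. Then $\B g=\mu+\mu'$, so $g$ vanishes on
$\Lambda_s\cup\Lambda_{s+N}$ by Lemma \ref{lem:supp} (2). By (S2) and (S3),
\[
\B\A g=\A\tr(\mu+\mu')
=\sum_{p\in Z}(\delta_p+\delta_{\rho p}+\delta_{\theta p}
+\delta_{\theta\rho p})
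=\B(\lambda+\lambda').
\]
Hence, by Lemma \ref{lem:supp} (2) again,
\begin{align}
\label{eq:g}
\A g=\lambda+\lambda',\qquad \B g=\mu+\mu'.
\end{align}

Step 3. Give $\bx$ positive real values. We show, for $p$ in $\Lambda_s$ or born
after $s$, that $q^{-g(p)}T_q(p)$ has a finite positive limit as $q\to\infty$.
This is true on $\Lambda_s$. By induction and \eqref{eq:g}, the two terms on the
right of \eqref{eq:def} are positive and grow with the exponents
\[
g(e^-)+g(e^+)-\lambda'(e)\quad\text{and}\quad g(e^-)+g(e^+)-\mu'(e).
\]
The larger of these is $g(e^-)+g(e^+)$, which proves the assertion for $e^+$.

As $q\to0$, every $T_q(p)$ has a finite positive limit $T_0(p)$, since
in each relation at least one of the two coefficients is $1$.
For $p\in\Lambda_{s+N}$ we have $g(p)=0$, so the Laurent polynomial $T_q(p)$
is bounded both at $0$ and at $\infty$. This proves (1).

Step 4. At $q=0$, the relation \eqref{eq:def} reads $T_0(e^-)T_0(e^+)=M_e$
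where $\mu(e)>0$, and $T_0(e^-)T_0(e^+)=M'_e$ where $\lambda(e)>0$.
For $p\in Z$, formula \eqref{eq:link} gives
\[
T_0(p)\,T_0(\rho p)=1=T_0(\rho p)\,T_0(\theta\rho p).
\]
Thus $T(\theta\rho p)=T_0(\theta\rho p)=T_0(p)=T(p)$ by (1), and (2) follows
from Lemma \ref{lem:ring}.
\end{proof}

\begin{exmp}
Each half of the system of type $(A_2,A_1)$ is the recursion
$x_{u-1}x_{u+1}=x_u+1$. Take $s=\frac12$, and let $Z$ consist of the point
of $x_0$. Then $\mu=1$ at $u=1,2$ and $\lambda=1$ at $u=4$, and the
deformed solution is
\[
x_2=\frac{x_1+q}{x_0},\quad
x_3=\frac{x_2+q}{x_1},\quad
x_4=\frac{x_3+1}{x_2}=\frac{1+x_0}{x_1},\quad
x_5=\frac{qx_4+1}{x_3}=x_0.
\]
The degrees in $q$ are $1,1,0,0$.
\end{exmp}

\section{Simply laced case: $\mathcal{T}(X_r,X'_{r'})$}
\label{sect:SL}

\subsection{Links from the Coxeter element}
\label{subsect:cox}

Let $X_r$ be simply laced, with adjacency matrix $\Gamma$.
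Choose a bipartition $I=I_+\sqcup I_-$, and let $\tau_\pm$ be the product of the
simple reflections indexed by $I_\pm$. We use the classical fact that the
alternating product $\cdots\tau_+\tau_-\tau_+$ of $h$ factors is a reduced
expression of $w_0$ (\cite[Ch.~V, \S6, Exercise 2]{B}; see also
\cite[Lemma 2.1]{FZ2}). Define matrices $c(k)$ by
\begin{align}
\label{eq:c}
c(0)=0,\quad c(1)=1,\quad c(k+1)+c(k-1)=\Gamma c(k).
\end{align}

\begin{lem}
\label{lem:cox}
The entries of $c(0),\dots,c(h)$ are nonnegative. Moreover, $c(h)=0$, and
$c(h-1)$ is the permutation matrix of $\omega$.
\end{lem}

\begin{proof}
Let the matrices act on the root lattice in the basis of simple roots.
Fix $a\in I$; we may assume $a\in I_+$. The vector $v_k=c(k)\alpha_a$ is
supported on $I_+$ for odd $k$, and on $I_-$ for even $k$.
If $v$ is supported on $I_\mp$ and $v'$ on $I_\pm$, then
$\tau_\pm(v+v')=v+\Gamma v-v'$. By induction,
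\[
v_k+v_{k+1}=\underbrace{\cdots\tau_-\tau_+\tau_-}_{k\text{ factors}}\alpha_a.
\]
For $k<h$ this root is positive, because the word remains reduced when the
reflection in $\alpha_a$ is appended on the right. So $v_0,\dots,v_h\geq0$.
For $k=h-1$ the root is $w_0\tau_+\alpha_a=\alpha_{\omega(a)}$.
Hence one of $v_{h-1},v_h$ is $\alpha_{\omega(a)}$ and the other is $0$.
If $v_{h-1}=0$, then $v_{h-2}=-v_h$ is negative, which is impossible.
\end{proof}

For a given $(a,u)$, define $f$ on $I\times\Z$ by $f(a',u+k)=c(k)_{a'a}$ for
$0<k<h$, and by $0$ elsewhere. By \eqref{eq:c} and Lemma \ref{lem:cox},
$f$ is nonnegative and
\begin{align}
\label{eq:green}
f(\cdot,v-1)+f(\cdot,v+1)-\Gamma f(\cdot,v)
=\bigl(\delta_{(a,u)}+\delta_{(\omega(a),u+h)}\bigr)(\cdot,v).
\end{align}

\subsection{Proof of Theorem \ref{thm:pair}}

The system \eqref{eq:TXX} has the form \eqref{eq:gen} with $S=I\times I'$ and
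$d_i=1$. Condition (S1) is clear. The operators $\A$ and $\B$ are symmetric
and commute, which gives (S2). Put
\[
\rho(a,b,u)=(\omega(a),b,u+h),\qquad
\theta(a,b,u)=(a,\omega'(b),u+h').
\]
Applying \eqref{eq:green} to $X_r$ with $b$ fixed, we get an $\A$-link from any
$p$ to $\rho p$. Applying it to $X'_{r'}$ with $a$ fixed, we get a $\B$-link from
$p$ to $\theta p$, so (S3) holds.
Proposition \ref{prop:main} (2) now gives $T(\theta\rho p)=T(p)$ for every $p$.
\qed

\begin{rem}
The proof applies to any two graphs on one vertex set, without common edges,
whose adjacency matrices commute and whose components are simply laced Dynkin
diagrams with Coxeter numbers $h$ and $h'$ respectively.
Indeed, by Lemma \ref{lem:cox}, $\omega'$ is a polynomial in the second matrix,
so it commutes with the first.
This gives the half-periodicity for all admissible $ADE$ bigraphs
\cite{GP,C} without using their classification.
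\end{rem}

\section{Nonsimply laced case: $\mathcal{T}_\ell(X_r)$}
\label{sect:NSL}

Now let $t>1$, so that $\omega$ is the identity. We rescale by putting
\[
d_a=t/t_a,\quad L=t\ell,\quad H=th^\vee,\quad N=H+L,\quad
T(a,n,u)=T^{(a)}_{n/d_a}(u/t),
\]
where $n\in d_a\Z$, $0<n<L$, and $u\in\Z$. We call $n$ the {\em row\/} of the
point $(a,n,u)$. Thus $d_a=1$ for short $a$, and $d_a=t$ for long $a$.
The system \eqref{eq:T} takes the form \eqref{eq:gen}, where $M_e$ is the
product over $b\sim a$, and
\[
M'_{(a,n,u)}=T(a,n-d_a,u)\,T(a,n+d_a,u).
\]
We have to prove
\begin{align}
\label{eq:goal}
T(a,L-n,u+N)=T(a,n,u).
\end{align}

\subsection{Verification of (S1)--(S3)}

Condition (S1) is read off from \eqref{eq:M}.

For (S2), let $\B_a$ and $P_{ab}$ be the blocks of $\B$ and $P$ with respect
to $I$. The operator $\B$ is symmetric and commutes with the symmetric operator
$\A+P$. So it suffices to check $\B_aP_{ab}=P_{ba}\tr\B_b$ for $a\sim b$.
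This is trivial if $d_a=d_b$. By transposition, we may otherwise assume that $a$
is short and $b$ is long.
Represent the delta function at $(n,u)$ by $w^nz^u$. Then $P_{ba}\tr$ is the
inclusion, and $\B_a$ is multiplication by $z^{d_a}+z^{-d_a}-w^{d_a}-w^{-d_a}$
followed by deletion of the rows $0$ and $L$; likewise for $\B_b$.
With $z=\xi\eta$ and $w=\xi/\eta$, we have
\[
z^d+z^{-d}-w^d-w^{-d}=(\xi^d-\xi^{-d})(\eta^d-\eta^{-d}).
\]
By \eqref{eq:M}, $P_{ab}$ is multiplication by
\[
\sum_{\substack{|i|+|j|<t\\ i+j\equiv t-1\ (\mathrm{mod}\ 2)}}w^iz^j
=\frac{(\xi^t-\xi^{-t})(\eta^t-\eta^{-t})}{(\xi-\xi^{-1})(\eta-\eta^{-1})}.
\]
The required equality follows.

For (S3), put $\theta(a,n,u)=(a,L-n,u+L)$, which preserves $P$.
With time measured in units of $d_a$, the operator $\B_a$ is the one in
\eqref{eq:green} for the diagram $A_{t_a\ell-1}$, whose Coxeter number is
$L/d_a$. This gives the links $\psi_p$. For short $a$ they are explicitly
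\begin{align}
\label{eq:rect}
\psi_{(a,m,u)}(a,n,u+k)=
\begin{cases}
1&|m-n|<k<\min(m+n,2L-m-n),\\
&\quad k+m+n\text{ odd},\\
0&\text{otherwise},
\end{cases}
\end{align}
as one checks by substitution in \eqref{eq:c}.

\subsection{Rows divisible by $t$}
\label{subsect:even}

If $e$ lies in a row $n\in t\Z$, then $M_e$ involves only that row.
Hence $\A\tr$ preserves the functions supported on this row. It acts on them by
$C(z)\tr$, where $z$ is the translation $u\mapsto u+1$ and $C(z)$ is the quantum
Cartan matrix. Writing $\br{k}=z^k+z^{-k}$, its nonzero entries are
$C_{aa}=\br{d_a}$ and, for $a\sim b$,
\[
C_{ab}=
\begin{cases}
-(z^{t-1}+z^{t-3}+\dots+z^{1-t})&a\text{ short},\ b\text{ long},\\
-1&\text{otherwise}.
\end{cases}
\]

\begin{lem}
\label{lem:qC}
The entries of $K(z)=(1+z^H)C(z)^{-1}$ belong to $\Z_{\geq0}[z^{\pm1}]$.
\end{lem}

\begin{proof}
The diagram is a path, so $C(z)$ is tridiagonal. The three-term recursion for
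its determinant gives the following table.
\[
\begin{array}{c|cccc}
X_r&B_r&C_r&F_4&G_2\\ \hline
H/2&2r-1&r+1&9&6\\
\det C(z)&\br{2r-1}&\br{r+1}&\br{6}-1&\br{4}-1\\
\br{H/2}/\det C(z)&1&1&\br{3}&\br{2}
\end{array}
\]
It remains to see that the adjugate of $C(z)$ has nonnegative coefficients.
Its $(a,b)$ entry is the product of the factors $-C_{ij}$ along the path from
$a$ to $b$, times the principal minors of the components left after
removing this path. Each such component has type $A_k$, $B_k$, or $C_k$.
Its minor is $z^{kd}+z^{(k-2)d}+\dots+z^{-kd}$ with $d\in\{1,t\}$,
or $\br{2k-1}$, or $\br{k+1}$.
\end{proof}

Put $\rho(a,n,u)=(a,n,u+H)$. For $p$ in a row $n\in t\Z$, the function
$\varphi_p=K(z)\tr\delta_p$ is an $\A$-link from $p$ to $\rho p$, supported on
that row. By Proposition \ref{prop:main} (2), the relation \eqref{eq:goal} holds
whenever $t$ divides $n$. This covers all long $a$.

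\subsection{Proof of Theorem \ref{thm:level}}

Both sides of \eqref{eq:goal} are solutions of the T-system, and they agree
on the rows divisible by $t$. For short $a$, the relation at $(a,n,u)$ determines
either of $T(a,n\pm1,u)$ from the other, the row $n$, and the long variables.
So it is enough to prove \eqref{eq:goal} in the row $t-1$; the other rows then
follow from the rows $t-1$ and $t$, by induction upward and downward.
By translation invariance we may take $u=0$.

Fix a short vertex $a$, take $s=\frac12$, and put
\begin{alignat*}{2}
x_1&=T(a,t-1,0),&\qquad X_1&=T(a,L-t+1,N),\\
x_2&=T(a,t+1,0),&\qquad X_2&=T(a,L-t-1,N).
\end{alignat*}
Then $x_1,x_2$ are among the initial variables $\bx$, while $X_1,X_2$ belong to
$\Lambda_{s+N}$. We must show that $X_1=x_1$.

\begin{claim1}
$X_1$ is one of $1$, $x_1$, $x_2$, $x_1x_2$.
\end{claim1}

Compare the relations at $(a,t,0)$ and $(a,L-t,N)$. By Section
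\ref{subsect:even}, they give $X_1X_2=x_1x_2$.
By Proposition \ref{prop:Laurent} with $\lambda=\mu=0$, both $X_i$ lie in
$\Z[\bx^{\pm1}]$. They are units of this ring and are positive for positive
$\bx$, so they are Laurent monomials with coefficient $1$.
Let $\varepsilon$ be the exponent in $X_i$ of some initial variable $x$.
Mutate the initial seed at $x$, and set all variables of the new seed equal
to $1$. Then $x=2$ and $X_i=2^\varepsilon$.
This is an integer by Theorem \ref{thm:FZ}, so $\varepsilon\geq0$.
Claim 1 follows.

\begin{claim2}
$X_1$ depends only on the initial variables in the rows $n\leq t$.
\end{claim2}

Let $Z$ be the part of $\Lambda_s$ in the row $t$, and consider the corresponding
deformation \eqref{eq:lm}. By Proposition \ref{prop:main} (1), we may compute
$X_1$ at $q=0$.

First, $\mu(e)>0$ for every $e\in\Lambda(s,s+H)$ in the row $t$.
To see this, solve $\A f=\delta_e$ in that row, forward in time from $f=0$ on
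$Z$. Then $f(e^+)=1$, and for $p\in Z$,
\[
\varphi_p(e)=\sum_{e'}\varphi_p(e')(\A f)(e')=f(p)+f(\rho p)=f(\rho p).
\]
If $\mu(e)=0$, then $f$ vanishes on $\rho Z$, which is the part of
$\Lambda_{s+H}$ in the row $t$. Solving backward gives $f(e^+)=0$,
a contradiction.

Thus, at $q=0$, the relations in the row $t$ between the times $s$ and $s+H$ lose
their term $M'_e$, and the rows $n\leq t$ form a closed system.
So the values of $T_0$ on these rows of $\Lambda_{s+H}$ depend only on the initial
variables in these rows. The same is true of $T_0(a,1,H+t)$.
Indeed, it is obtained from those values by the relation at $(a,1,H+1)$ if $t=2$,
and by the relations at $(a,2,H+1)$ and $(a,1,H+2)$ if $t=3$.

Finally, let $e_n=(a,n,H+t+n)$ for $1\leq n\leq L-t$. By \eqref{eq:rect},
\[
\lambda(e_n)\geq\psi_{(a,t,H+1)}(e_n)=1.
\]
So the relation at $e_n$ for $q=0$ says that $R_n=R_{n-1}$, where
\[
R_n=\frac{T_0(a,n+1,H+t+n)}{T_0(a,n,H+t+n+1)}.
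\]
Since $T_0(a,L-t,N+1)=T(a,t,1)$ by Proposition \ref{prop:main}, the equality
$R_{L-t}=R_0$ becomes
\[
X_1=T(a,t,1)\,T_0(a,1,H+t).
\]
This proves Claim 2.

By the two claims, $X_1$ is $1$ or $x_1$. By Lemma \ref{lem:ring} at the time
$s+N$, it is not constant. Hence $X_1=x_1$, and Theorem \ref{thm:level} is proved.
\qed

\end{document}
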